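# Small-time asymptotics of stopped Lévy bridges via the first exit time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Figueroa-López and Tankov on the small-time exit probability and overshoot of a Lévy bridge. The leading term comes from Dynkin's formula and the strong Markov property at the exit time. Neither Léandre's density estimate nor an analysis of paths with two large jumps is needed. The remainder always vanishes in the integrated sense. It vanishes uniformly as soon as the transition densities stay bounded away from the origin, a condition implied by the estimate on which the original proof relies. We verify this condition directly for the usual models. An example shows that some condition of this kind is needed: the uniform assertion is false in the generality in which it was first stated.

## 1. Introduction

Over a short period of time, a Lévy process typically covers a fixed distance in a single jump. At the level of densities this principle goes back to Léandre [10], who showed under suitable regularity conditions that

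$$
f_t(x)=t\,s(x)+o(t)\qquad (x\neq0,\ t\to0), \tag{1.1}
$$

where $f_t$ is the density of $X_t$ and $s$ is the Lévy density. His method separates the large jumps from the small ones and treats each possible number of large jumps in turn. It was later used for higher-order expansions (see Rüschendorf and Woerner [13], Figueroa-López and Houdré [3], and Figueroa-López, Luo and Ouyang [4]).

Figueroa-López and Tankov [5] applied the method to paths that leave an interval $(a,b)\ni0$ and return to it. Let $\tau$ be the exit time and let $\varphi$ be bounded and Lipschitz. Their main result, Theorem 2.1 in [5], states that

$$
\frac{\mathbb E\big(\varphi(X_\tau)\mathbf 1_{\{\tau\le t,\,X_t\in du\}}\big)}{du}
=\frac{t^2}{2}\int_{(a,b)^c}\varphi(v)s(v)s(u-v)\,dv+o(t^2), \tag{1.2}
$$

essentially uniformly for $u\in(a+\delta_0,b-\delta_0)$. Division by $f_t(u)$ gives an expansion for the Lévy bridge, on which they base an adaptive Monte Carlo scheme for killed processes.

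The proof in [5] distinguishes zero, one, two, and at least three large jumps. The middle two cases are subdivided according to the position of $\tau$ among the jump times, and the leading term is squeezed between two integrals over random domains. The proof also imports from [10] a tail estimate and a density estimate for the small-jump component. The second of these was originally obtained by Malliavin calculus. We know of no other proof of (1.2).

In the present paper, we cut the path at $\tau$, so that (1.2) becomes the product of two first-order approximations. The process exits by time $r$ and lands in $dv$ with probability about $r\,s(v)\,dv$. It then jumps back to $u$ with density about $(t-\tau)s(u-v)$. The factor $t^2/2$ is $\int_0^t r\,dr$. All other ways of returning lie in a single event of probability $o(t^2)$.

This argument also shows that the statement in [5] needs a correction. Its hypotheses allow $s$ to be very irregular near the origin, and the left-hand side of (1.2) can then be unbounded for every $t\le1$. Under those hypotheses alone, we prove (1.2) in integrated form and give a necessary and sufficient condition for uniformity. We prove the uniform version whenever $f_t$ stays bounded away from the origin as $t\to0$. This covers every process for which the density estimate used in [5] is valid. The explicit error constants of Section 3 of [5] are not considered here.

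Let us indicate where the tools come from. The decomposition of a transition density at an exit time is Hunt's formula [6], and the relation between exit distributions and the Lévy measure is due to Ikeda and Watanabe [7]. Dynkin's formula is a standard route to small-time limits (cf. Figueroa-López and Houdré [3] and Kühn and Schilling [9]), and our Lemma 2.1 is a stopped version of Corollary 8.9 in Sato [14]. As in [10] and [5], we use the fact that one large jump makes the density bounded. Boundedness away from the origin, for the derivatives of $f_t$, already appears as a hypothesis in [3]. Our example uses a lacunary Lévy measure in the spirit of Orey [11], with narrow smooth bumps in place of atoms. Sun [15] uses such smoothing for a different purpose.

The paper has two further sections. Section 2 contains two lemmas and the theorem. Section 3 gives sufficient conditions for the boundedness assumption, followed by the counterexample. The proofs are collected in the Appendix.

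## 2. Small-time asymptotics through the exit time

Let $X$ be a real Lévy process with triplet $(\sigma^2,\nu,\mu)$ and augmented natural filtration $(\mathcal F_t)$. Our standing assumptions, which follow from those of [5], are:

- The measure $\nu$ has a density $s$ that is bounded and Lipschitz on $\{|x|\ge\varepsilon\}$ for every $\varepsilon>0$.
- For every $t>0$, the variable $X_t$ has a density $f_t$.

Fix $-\infty\le a<0<b\le\infty$ and $0<\delta_0<(b-a)/2$, and set

$$
D:=(a,b),\qquad K:=(a+\delta_0,b-\delta_0),\qquad \tau:=\inf\{r\ge0: X_r\notin D\}.
$$

Note that $|u-v|>\delta_0$ for $u\in K$ and $v\in D^c$. We write $|A|$ for the Lebesgue measure of $A$. Limits in $t$ are taken as $t\to0$.

For $\varepsilon>0$, write $X=X^\varepsilon+Z^\varepsilon$, where $Z^\varepsilon_t$ is the sum of the jumps of modulus greater than $\varepsilon$ up to time $t$. We call these jumps *large* and denote their number by $N^\varepsilon_t$. The process $Z^\varepsilon$ is compound Poisson and is independent of the Lévy process $X^\varepsilon$. Put

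$$
s_\varepsilon(x):=s(x)\mathbf 1_{\{|x|>\varepsilon\}},\qquad
\lambda_\varepsilon:=\int s_\varepsilon(x)\,dx,\qquad
a_\varepsilon:=\sup_x s_\varepsilon(x),\qquad
U^\varepsilon_t:=\sup_{r\le t}|X^\varepsilon_r|.
$$

The first lemma describes the exit and the second describes the return. Both are proved in Appendix A, together with the theorem.

**Lemma 2.1.** *For any Lévy process whose Lévy measure $\nu$ has no atoms, the measures*

$$
m_t(dv):=t^{-1}\,\mathbb P(\tau\le t,\ X_\tau\in dv)
$$

*converge weakly on $D^c$ to the restriction of $\nu$. In particular, $\mathbb P(\tau\le t)=t\,\nu(D^c)+o(t)$.*

**Lemma 2.2.** *Fix $\varepsilon>0$.*

(i) *For every integer $k\ge1$, we have $\mathbb P(U^\varepsilon_t\ge3k\varepsilon)=o(t^k)$.*

(ii) *For every event $G\in\sigma(X^\varepsilon)$ and every Borel set $A$,*

$$
\mathbb P(G,\ N^\varepsilon_t\ge1,\ X_t\in A)\le a_\varepsilon\, t\,\mathbb P(G)\,|A|.
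$$

(iii) *The measure $\mathbb P(N^\varepsilon_t\ge1,\ X_t\in\cdot\,)$ has a density $g_t(x)$, jointly measurable in $(t,x)$, with $g_0=0$ and*

$$
\sup_{|x|\ge2\varepsilon}|g_t(x)-t\,s(x)|=o(t).
$$

The uniform assertion will use the following condition, which asks for no rate and no smoothness:

$$
\text{there are } M<\infty \text{ and } t_0>0 \text{ such that } f_t\le M \text{ a.e. on } \{|x|\ge\delta_0\} \text{ for all } 0<t\le t_0. \tag{B}
$$

**Theorem 2.1.** *Let $\varphi:\mathbb R\to\mathbb R$ be bounded and Lipschitz. Define $\mathcal R_t$ almost everywhere on $D$ by requiring that*

$$
\mathbb E\big(\varphi(X_\tau)\mathbf 1_{\{\tau\le t,\,X_t\in A\}}\big)
=\int_A\Big(\frac{t^2}{2}\int_{D^c}\varphi(v)s(v)s(u-v)\,dv+t^2\,\mathcal R_t(u)\Big)du \tag{2.1}
$$

*for all Borel sets $A$ with compact closure in $D$.*

(i) *Let $12\varepsilon\le\delta_0\wedge|a|\wedge b$, and let $q^\varepsilon_t$ be the density of $A\mapsto\mathbb E(\varphi(X_\tau)\mathbf 1_{\{\tau\le t,\,X_t\in A,\,N^\varepsilon_t=0\}})$. Then*

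$$
\operatorname*{ess\,sup}_{u\in K}\big|\mathcal R_t(u)-t^{-2}q^\varepsilon_t(u)\big|\longrightarrow0 .
$$

(ii) *For every $0<\delta<\delta_0$,*

$$
\sup_{y\in K}\int_{y-\delta}^{y+\delta}|\mathcal R_t(u)|\,du\longrightarrow0 .
$$

(iii) *If* (B) *holds, then*

$$
\operatorname*{ess\,sup}_{u\in K}|\mathcal R_t(u)|\longrightarrow0. \tag{2.2}
$$

**Remark 2.1.** Theorem 2.1 of [5] consists of (2.1) for $A=(y-\delta,y+\delta)$ together with (2.2). By (ii), the expansion over each such interval holds with error $o(t^2)$ under the standing assumptions alone. By (i), property (2.2) holds if and only if $\operatorname{ess\,sup}_K|q^\varepsilon_t|=o(t^2)$.

**Remark 2.2.** If $f_t>0$, then for almost every $y\in D$ the integrand of (2.1) at $y$ equals $f_t(y)\,\mathbb E(\varphi(X_\tau)\mathbf 1_{\{\tau\le t\}}\mid X_t=y)$. As in [5], formulas (2.2) and (1.1) therefore give, for $y\in K\setminus\{0\}$ with $s(y)>0$ and a suitable version of the conditional expectation,

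$$
\mathbb E\big(\varphi(X_\tau)\mathbf 1_{\{\tau\le t\}}\mid X_t=y\big)
=\frac t2\int_{D^c}\varphi(v)\frac{s(v)s(y-v)}{s(y)}\,dv+o(t).
$$

## 3. On the boundedness condition

### 3.1. Sufficient conditions

Call a Lévy process $Y$ a *truncation* of $X$ if $X$ has the law of $Y+Z$, where $Z$ is an independent compound Poisson process whose Lévy density $\rho$ is bounded (possibly zero). Examples are $X$ itself, $X^\varepsilon$, and the smoothly truncated process used in [5]. Put $\lambda=\int\rho$. Separating the event that $Z$ has not jumped, as in the proof of Lemma 2.2(ii), we see that $Y_t$ has a density $f^Y_t$ and that

$$
e^{-\lambda t}f^Y_t\le f_t\le f^Y_t+t\sup\rho\qquad\text{a.e.} \tag{3.1}
$$

(cf. Barlow, Grigor'yan and Kumagai [1]). Hence (B) holds for $X$ if and only if it holds for $Y$.

The density estimate quoted in Lemma 2.1(ii) of [5] says that $\sup_{|x|\ge\delta_0}f^Y_t(x)=O(t^p)$ for any given $p\ge1$ and a suitable truncation $Y$. By (3.1), it implies (B). The next result, proved in Appendix B, verifies (B) without appeal to that estimate.

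**Proposition 3.1.** *Condition* (B) *holds for every $\delta_0>0$ in each of the following cases:*

(a) $\|f_t\|_\infty=O(t^{-m})$ *for some integer $m\ge1$.*

(b) $\sigma>0$, *or* $\liminf_{r\to0}r^{\alpha-2}\int_{|x|\le r}x^2\,\nu(dx)>0$ *for some $\alpha\in(0,2)$.*

(c) *For some truncation $Y$, the law of $Y_t$ is unimodal for all $t>0$.*

*In cases* (a) *and* (b), *formula* (1.1) *also holds, essentially uniformly on $\{|x|\ge\delta_0\}$.*

The integral condition in (b) is that of Orey [11]. Self-decomposable laws are unimodal by Yamazato's theorem (Theorem 53.1 in Sato [14]). Thus (c) includes the stable, CGMY, variance gamma and normal inverse Gaussian processes. It also includes the setting of Section 3 of [5].

### 3.2. A process with unbounded remainder

Let $x_1:=1$ and $x_{n+1}:=\exp(-2/x_n^2)$, so that $x_{n+1}\le x_n/4$. Let $\rho_0$ be the standard normal density. For $n\ge1$, let $\rho_n$ be an even $C^\infty$ probability density supported in $\{x:\ \big||x|-x_n\big|\le x_{n+1}\}$. Take independent compound Poisson processes $Z^{(n)}$ with unit rate and jump densities $\rho_n$, and set

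$$
X:=\sum_{n\ge0}Z^{(n)},\qquad s:=\sum_{n\ge0}\rho_n. \tag{3.2}
$$

Since $\int|x|s(x)\,dx<\infty$, this defines a symmetric Lévy process of finite variation with Lévy density $s$.

This process satisfies all the standing assumptions of [5]:

- Only finitely many $\rho_n$ are nonzero outside any neighborhood of the origin. There, $s$ is positive and smooth, and $s$ and $s'$ are bounded.
- The measure $\nu$ is infinite and absolutely continuous, so $X_t$ has a density (Theorem 27.7 in Sato [14]).
- The event that $Z^{(0)}$ jumps exactly once gives a version of this density with $f_t(x)\ge te^{-t}\,\mathbb E\rho_0(x-X_t+Z^{(0)}_t)>0$.

**Proposition 3.2.** *For the process* (3.2), *with $b<\infty$ and $\varphi\equiv1$, we have $\operatorname{ess\,sup}_I\mathcal R_t=\infty$ for every $t\in(0,1]$ and every nonempty open interval $I\subset K$.*

Thus (2.2) does not follow from the standing assumptions of [5]. By (3.1) and Theorem 2.1(iii), neither does Lemma 2.1(ii) of that paper. The example concerns only the hypotheses stated in [5], not those under which Léandre [10] works.

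## Appendix A: Proofs of Section 2

Besides the strong Markov property and basic facts on weak convergence, we use two textbook results.

- *Dynkin's formula* (a consequence of Itô's formula; see Kallenberg [8]). For $g\in C_b^2$, the function
$$
Lg(x)=\tfrac{\sigma^2}{2}g''(x)+\mu g'(x)+\int\big(g(x+z)-g(x)-zg'(x)\mathbf 1_{\{|z|\le1\}}\big)\,\nu(dz)
$$
is bounded and continuous, and $\mathbb Eg(X_T)=g(0)+\mathbb E\int_0^TLg(X_r)\,dr$ for every bounded stopping time $T$.
- Weak convergence of finite measures on a separable metric space is uniform over test functions with a common bound and a common Lipschitz constant (Theorem 11.3.3 in Dudley [2], after normalization).

### A.1. Proof of Lemma 2.1

Let $g\in C^2_b$ vanish near $0$. Since $X$ is right-continuous and $\tau>0$ a.s., Dynkin's formula and bounded convergence give

$$
\frac1t\,\mathbb E g(X_{t\wedge\tau})=\mathbb E\int_0^1Lg(X_{\theta t})\mathbf 1_{\{\theta t<\tau\}}\,d\theta\longrightarrow Lg(0)=\int g\,d\nu .
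$$

Take $g(v)=\chi(v)e^{i\xi v}$, where $\chi\in C_b^2$ is nonnegative, vanishes near $0$ and equals $1$ on $D^c$. By Lévy's continuity theorem, the finite measures $t^{-1}\chi(v)\,\mathbb P(X_{t\wedge\tau}\in dv)$ converge weakly to $\chi(v)\,\nu(dv)$. The limit does not charge $\partial D$, so the restrictions to $D^c$ also converge. These restrictions are the measures $m_t$, because $\{X_{t\wedge\tau}\in D^c\}=\{\tau\le t\}$. $\square$

### A.2. Proof of Lemma 2.2

(i) We use the classical stopping argument for processes with bounded jumps (cf. Theorem I.34 in Protter [12]). Let $T_0=0$ and

$$
T_{j+1}=\inf\{r>T_j:\ |X^\varepsilon_r-X^\varepsilon_{T_j}|\ge2\varepsilon\}.
$$

Lemma 2.1, applied to $X^\varepsilon$ and the interval $(-2\varepsilon,2\varepsilon)$, gives $\mathbb P(T_1\le t)=o(t)$. Each completed step moves $X^\varepsilon$ by at most $3\varepsilon$, so $U^\varepsilon_t\ge3k\varepsilon$ forces $T_k\le t$. By the strong Markov property, $\mathbb P(T_k\le t)\le\mathbb P(T_1\le t)^k=o(t^k)$.

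(ii) By independence, the measure $\mathbb P(G,\,N^\varepsilon_t\ge1,\,X_t\in\cdot\,)$ has density

$$
x\longmapsto e^{-\lambda_\varepsilon t}\sum_{n\ge1}\frac{t^n}{n!}\,\mathbb E\big(\mathbf 1_G\,s_\varepsilon^{*n}(x-X^\varepsilon_t)\big). \tag{A.1}
$$

Since $s_\varepsilon^{*n}\le a_\varepsilon\lambda_\varepsilon^{n-1}$, this is at most $a_\varepsilon t\,\mathbb P(G)$.

(iii) Let $g_t$ be the function (A.1) with $G=\Omega$. The terms with $n\ge2$ add up to at most $a_\varepsilon\lambda_\varepsilon t^2/2$. As for the first term, $s_\varepsilon$ is bounded on $\mathbb R$ and Lipschitz on $\{|x|>\varepsilon\}$, so for some constant $C$,

$$
\sup_{|x|\ge2\varepsilon}\big|\mathbb Es_\varepsilon(x-X^\varepsilon_t)-s(x)\big|\le C\,\mathbb E\big(|X^\varepsilon_t|\wedge\varepsilon\big)\longrightarrow0.\qquad\square
$$

### A.3. Proof of Theorem 2.1

We may assume that $|\varphi|\le1$. Fix $\varepsilon$ as in (i), and write $N=N^\varepsilon$ and $G_t=\{U^\varepsilon_t\ge6\varepsilon\}$. By Lemma 2.2(i),

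$$
\mathbb P(G_t)=o(t^2).
$$

For $A\subset K$, we split the event $\{\tau\le t,\ X_t\in A\}$ into three parts.

(1) *A large jump after the exit: $N_t>N_\tau$.* Put $h_u(v):=\varphi(v)s(u-v)$. On $D^c$, the functions $h_u$, $u\in K$, have a common bound and a common Lipschitz constant. By the strong Markov property at $\tau$, this part contributes to (2.1) the density

$$
\begin{aligned}
\mathbb E\big(\varphi(X_\tau)\,g_{t-\tau}(u-X_\tau)\mathbf 1_{\{\tau\le t\}}\big)
&=\mathbb E\big((t-\tau)\,h_u(X_\tau)\mathbf 1_{\{\tau\le t\}}\big)+o(t^2)\\
&=\int_0^t r\Big(\int_{D^c}h_u\,dm_r\Big)dr+o(t^2)\\
&=\frac{t^2}{2}\int_{D^c}h_u\,d\nu+o(t^2),
\end{aligned}
$$

uniformly in $u\in K$. The first equality uses Lemma 2.2(iii) and $\mathbb P(\tau\le t)=O(t)$. The second uses $(t-\tau)^+=\int_0^t\mathbf 1_{\{\tau\le r\}}\,dr$. The third is Lemma 2.1.

(2) *Some large jump, but none after the exit: $N_t=N_\tau\ge1$.* Here $|X^\varepsilon_t-X^\varepsilon_\tau|=|X_t-X_\tau|>\delta_0\ge12\varepsilon$, so $G_t$ occurs. By Lemma 2.2(ii), this part contributes a density of modulus at most $a_\varepsilon t\,\mathbb P(G_t)=o(t^3)$.

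(3) *No large jump: $N_t=0$.* This part contributes $q^\varepsilon_t$ by definition, and (i) follows.

It remains to bound $q_t^\varepsilon$. Part (3) lies in the event $H:=\{\tau\le t,\ N_\tau=0\}\in\mathcal F_\tau$. On $H$ we have $X^\varepsilon_\tau=X_\tau\notin D$, so $H\subset G_t$ and

$$
\int|q^\varepsilon_t(u)|\,du\le\mathbb P(G_t)=o(t^2).
$$

This bound and (i), both applied with $\delta_0-\delta$ in place of $\delta_0$, give (ii).

Finally, assume (B) and let $t\le t_0$. On $H$, the set $A-X_\tau$ lies in $\{|x|>\delta_0\}$. The strong Markov property therefore gives $\mathbb P(X_t\in A\mid\mathcal F_\tau)\le M|A|$ on $H$ (the left-hand side vanishes if $\tau=t$). Hence $|q^\varepsilon_t|\le M\,\mathbb P(G_t)=o(t^2)$ a.e. on $K$, and (iii) follows from (i). $\square$

## Appendix B: Proofs of Section 3

### B.1. Proof of Proposition 3.1

(a) Take $\varepsilon=\delta_0/(6(m+1))$, and let $f^\varepsilon_t$ be the density of $X^\varepsilon_t$. By (3.1), $\|f^\varepsilon_t\|_\infty=O(t^{-m})$. If $|x|\ge\delta_0$, then for every $z$ one of $|z|$ and $|x-z|$ is at least $\delta_0/2$. Lemma 2.2(i) with $k=m+1$ therefore gives

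$$
f^\varepsilon_{2t}(x)=\int f^\varepsilon_t(z)f^\varepsilon_t(x-z)\,dz\le2\,\|f^\varepsilon_t\|_\infty\,\mathbb P\big(|X^\varepsilon_t|\ge\delta_0/2\big)=o(t).
$$

Since $f_t=e^{-\lambda_\varepsilon t}f^\varepsilon_t+g_t$ a.e., Lemma 2.2(iii) yields (1.1) essentially uniformly on $\{|x|\ge\delta_0\}$. This implies (B).

(b) We have $1-\cos w\ge w^2/3$ for $|w|\le1$. The Lévy–Khintchine formula then gives, for some $c>0$ and all $|\xi|$ above a threshold independent of $t$,

$$
\big|\mathbb Ee^{i\xi X_t}\big|\le\exp\Big(-\frac{t\xi^2}{3}\Big(\sigma^2+\int_{|x|\le1/|\xi|}x^2\,\nu(dx)\Big)\Big)\le e^{-ct|\xi|^\alpha},
$$

where we take $\alpha=2$ if $\sigma>0$. By Fourier inversion $\|f_t\|_\infty=O(t^{-1/\alpha})$, so (a) applies.

(c) Let $t$ be so small that $\mathbb P(|Y_t|\ge\delta_0/2)<1/4$, and take the unimodal version of $f^Y_t$. There is a point $z$ with $|z|<\delta_0/2$ and $f^Y_t(z)>1/(2\delta_0)$. Suppose that the same inequality held at some $x$ with $|x|\ge\delta_0$. By unimodality it would hold between $z$ and $x$, which would give $\mathbb P(|Y_t|\ge\delta_0/2)\ge1/4$. Hence $f^Y_t\le1/(2\delta_0)$ on $\{|x|\ge\delta_0\}$, and (B) follows from (3.1). $\square$

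### B.2. Proof of Proposition 3.2

Fix $t\in(0,1]$ and $y\in I$. In this proof $n\to\infty$. Let $V_n$ be the sum of the moduli of all jumps of the processes $Z^{(l)}$, $l>n$, during $[0,1]$. Then

$$
\mathbb EV_n\le\tfrac54\sum_{l>n}x_l\le2x_{n+1},\qquad\text{so}\qquad\mathbb P(V_n\le4x_{n+1})\ge\tfrac12 .
$$

Put $i:=\lceil(b+1)/x_n\rceil$, $j:=i-\lfloor y/x_n\rfloor\ge0$ and $k:=i+j=O(1/x_n)$. Let $E_n$ be the event that:

- $Z^{(0)},\dots,Z^{(n-1)}$ do not jump during $[0,t]$;
- $Z^{(n)}$ jumps exactly $k$ times during $[0,t]$, first $i$ times upward and then $j$ times downward;
- $V_n\le4x_{n+1}$.

By independence,

$$
\mathbb P(E_n)\ge\frac12\,e^{-(n+1)t}\,\frac{(t/2)^k}{k!}.
$$

Since $n\le1/x_n$, the logarithm of the right-hand side is $O\big(x_n^{-1}\log(1/x_n)\big)$. Hence $\mathbb P(E_n)\ge\exp(-x_n^{-2})$ for large $n$.

On $E_n$, during $[0,t]$, the process $X$ stays within $d_n:=(k+4)x_{n+1}$ of the path that makes $i$ steps of size $x_n$ followed by $j$ steps of size $-x_n$. We have $d_n\to0$, $ix_n\ge b+1$ and $(i-j)x_n\to y$. For large $n$, the event $E_n$ therefore implies $\tau\le t$ and $X_t\in I_n$, where

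$$
I_n:=\big[(i-j)x_n-d_n,\ (i-j)x_n+d_n\big]\subset I.
$$

Consequently,

$$
\frac{\mathbb P(\tau\le t,\ X_t\in I_n)}{|I_n|}\ge\frac{\exp(-x_n^{-2})}{2(k+4)\,x_{n+1}}=\frac{\exp(x_n^{-2})}{2(k+4)}\longrightarrow\infty .
$$

The first term of the integrand in (2.1) is at most $\frac{t^2}{2}\nu(D^c)\sup_{|x|\ge\delta_0}s(x)$ on $K$. It follows that $\operatorname{ess\,sup}_I\mathcal R_t=\infty$. $\square$
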